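\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\PPPP}{\mathfrak P}
\newcommand{\BBBB}{\mathfrak B}
\newcommand{\SSS}{\boldsymbol S}
\newcommand{\uuu}{\boldsymbol u}
\newcommand{\mmu}{\boldsymbol\mu}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
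\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exponential mixing for the\\
2D Navier--Stokes system with boundary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shirikyan proved that the 2D Navier--Stokes system, driven by a bounded noise on a small part of the boundary, is exponentially mixing in the dual-Lipschitz metric. We give a short proof that needs neither a stabilising control nor the coupling built from it. Weak compactness gives a Doeblin--Fortet inequality for the Markov operator, starting from a qualitative unique continuation property, which we also prove. The densities of the noise need only be integrable.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In~\cite{Shi21}, Shirikyan showed that the law of a two-dimensional viscous flow forgets the initial state exponentially fast when the fluid is stirred at random through an arbitrarily small piece of the boundary. His proof has two parts. The first constructs a regular finite-dimensional boundary control that brings nearby solutions closer, and rests on the observability inequality of~\cite{FGIP04} and the stabilisation theorem of~\cite{Shi15}. The second turns this control into a coupling, by means of optimal transport, an estimate for the image of the noise under a nonlinear shift, and a recurrence--squeezing criterion. The purpose of this paper is to prove the same theorem without either construction.

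Let $D\subset\R^2$ be a bounded domain with smooth boundary, not necessarily simply connected, and let $\nu>0$. The equations are
\begin{gather}
\p_tu+\langle u,\nabla\rangle u-\nu\Delta u+\nabla p=0,\quad \diver u=0,\quad x\in D,\label{NS}\\
u|_{\p D}=\eta,\qquad u(0)=u_0.\label{BC}
\end{gather}
On each interval $[k-1,k)$, the boundary velocity is given by
\begin{equation}\label{noise}
\eta(t)=\eta_k(t-k+1),\qquad \eta_k=\sum_{j=1}^\infty b_j\xi_{jk}\varphi_j .
\end{equation}
Here $\{\varphi_j\}$ is an orthonormal basis in a space of boundary data localised in an open subset of $(0,1)\times\p D$, and the~$\xi_{jk}$ are independent random variables in $[-1,1]$. The law of~$\xi_{jk}$ does not depend on~$k$, has a density, and contains the origin in its support. We write~$\uuu_k$ for the function $u(k-1+t)$, $0\le t\le1$.

\begin{mt}
For any $\nu,\BBBB_0>0$ there is an integer~$N$ with the following property. If $\sum_jb_j^2\le\BBBB_0$ and $b_j\ne0$ for $j\le N$, then there are a probability measure~$\mmu$ and numbers $C,\gamma>0$ such that
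$$
\|\DD(\uuu_k)-\mmu\|_L^*\le C(1+\|u_0\|_{L^2})\,e^{-\gamma k},\quad k\ge1,
$$
for every initial condition~$u_0$.
\end{mt}

The function spaces are specified in Theorem~\ref{t-main}. That theorem contains the exact form of the main result of~\cite{Shi21} (Theorem~3.1 there), in which the densities are assumed to be $C^1$-smooth.

The proof consists of two passages to a weak limit. Let $S(u_0,\eta)$ be the time-one map. By unique continuation, a vector orthogonal to the image of~$D_\eta S$ is annihilated by~$(D_{u}S)^*$. The first limit shows that such a vector is almost annihilated as soon as it is orthogonal to the images of $\varphi_1,\dots,\varphi_N$. The second limit gives the inequality
$$
\sup\|\nabla\PPPP f\|\le\tfrac12\sup\|\nabla f\|+C\osc f
$$
for the Markov operator~$\PPPP$. The reason is that, if the~$f_n$ have bounded gradients and vanishing oscillation, then the derivatives of $f_n\circ S$ in the directions of the noise tend weakly to zero. Since the origin is accessible, the inequality implies exponential mixing in a few lines.

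Let us describe the relation to earlier work; see~\cite{KS12} for the case in which the noise acts on all determining modes. Inequalities of the above type go back to Doeblin and Fortet~\cite{DF37}. Hairer and Mattingly~\cite{HM06,HM08} proved them for white-forced Navier--Stokes equations by Malliavin calculus and deduced a spectral gap; Step~2 in Section~\ref{s1.2} is a compact-space version of their deduction. For bounded noise, the idea that approximate controllability of the linearisation is sufficient for mixing is due to Kuksin, Nersesyan, and Shirikyan~\cite{KNS20}. The criteria closest to our Theorem~\ref{t-abs} are those of Kuksin and Shirikyan~\cite{KS25} and of Gao and Kuksin~\cite{GK26}. They cover noises with memory, but require Lipschitz densities and are proved by coupling. Lian, Liu, and Lu~\cite{LLL26,LL26} combine compactness of the linearised flow with density of the image of the Malliavin derivative for Gaussian noise. All these works on degenerate noise construct a correction of the noise. The new point here is Step~1 in Section~\ref{s1.2}, where a weak limit makes the correction unnecessary.

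The analytic tools are not new. The compactness--uniqueness argument that selects~$N$ is standard in control theory. Enlarging the domain across the controlled boundary is a device from~\cite{FI96}; it is also used in~\cite{Shi21}, as are Hopf's extension and a $W^{1,q}$ bound for solutions. Unique continuation for Stokes-type systems is due to Fabre and Lebeau~\cite{FL96,Fab96}. We prove the case we need by treating the vorticity and the velocity as a parabolic--elliptic pair, as Imanuvilov, Lorenzi, and Yamamoto do in~\cite{ILY21}. Thus no result on control, unique continuation, or mixing is used without proof.

Section~\ref{s1} contains the abstract criterion, Section~\ref{s2} the energy estimates, and Section~\ref{s3} the main result. Hopf's extension and unique continuation are treated in the appendix.

\subsubsection*{Notation}
We set $J=[0,1]$, $Q=J\times D$, $\nabla^\bot=(-\p_2,\p_1)$, and $\curl z=\p_1z_2-\p_2z_1$. Repeated indices of vector components are summed. The norms in~$L^2$ and~$H^s$ are $\|\cdot\|$ and~$\|\cdot\|_s$, and~$H_\sigma^s$ is the space of divergence-free fields in $H^s(D,\R^2)$. As usual, $H$ is the subspace of~$H^0_\sigma$ of fields tangent to~$\p D$, $V=H^1_\sigma\cap H_0^1$, $\Pi:L^2\to H$ is the orthogonal projection, and $A=-\Pi\Delta$. We use the spaces
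$$
W=L^2(J,V)\cap H^1(J,V^*),\qquad \XX=L^2(J,H^2_\sigma)\cap H^1(J,H^0_\sigma),
$$
and the embeddings $W\subset C(J,H)\cap L^4(Q)$ and $\XX\subset C(J,H^1_\sigma)$.

The closed ball of radius~$r$ about the origin of a space~$Y$ is~$B_Y(r)$, and~$\DD(\xi)$ is the law of~$\xi$. The dual-Lipschitz distance $\|\mu-\mu'\|_L^*$ is the supremum of $|(f,\mu)-(f,\mu')|$ over all~$f$ such that
$$
\|f\|_L:=\sup|f|+\sup_{0<d(u,v)\le1}\frac{|f(u)-f(v)|}{d(u,v)}\le1 .
$$
Such functions are globally $2$-Lipschitz.

\section{A criterion for exponential mixing}\label{s1}

\subsection{Setting and hypotheses}
In this section, $H$ and~$E$ are arbitrary separable Hilbert spaces, $\{\varphi_j\}$ is an orthonormal basis in~$E$, and $S:H\times E\to H$ is a $C^1$ map whose derivative is bounded on bounded sets. We write $L=D_uS$ and $M=D_\eta S$. Let $K=B_E(R)$, and let $X\subset H$ be a compact convex set with $S(X\times K)\subset X$. We consider the system
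\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,
\end{equation}
where the~$\eta_k$ are independent and have the same law~$\ell$, with $\ell(K)=1$. Its Markov operator is $\PPPP f(u)=\int_Kf(S(u,\eta))\,\ell(\dd\eta)$. We assume that the following hypotheses hold with some integer~$N$.

\begin{description}
\item[(D) Dissipation.] There are $\kappa\in(0,1)$ and $C_0>0$ such that $\|S(u,\eta)\|\le\kappa\|u\|+C_0\|\eta\|$ on $X\times K$.
\item[(C) Contraction across the noise.] For $(u,\eta)\in X\times K$, the operator $L(u,\eta)$ is compact, and $\|L(u,\eta)^*z\|\le\frac14\|z\|$ for every~$z$ orthogonal to the vectors $M(u,\eta)\varphi_j$, $j\le N$.
\item[(N) Noise.] The support of~$\ell$ contains the origin. For each $j\le N$, the coordinate $(\eta_k,\varphi_j)$ has a density and is independent of the projection of~$\eta_k$ to~$\varphi_j^\bot$.
\end{description}

\subsection{Doeblin--Fortet inequality and mixing}\label{s1.2}

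\begin{theorem}\label{t-abs}
Under Hypotheses {\rm(D)}, {\rm(C)}, and {\rm(N)}, system~\eqref{RDS} has a unique stationary measure~$\mu$ on~$X$, and there are $C,\gamma>0$ such that
\begin{equation}\label{mix}
|\PPPP^kf(u)-(f,\mu)|\le Ce^{-\gamma k}\Lip(f)
\end{equation}
for all $u\in X$, $k\ge0$, and Lipschitz functions $f:X\to\R$.
\end{theorem}

\begin{proof}
In the first two steps, $f$ is a $C^1$ function on~$H$ whose gradient is bounded on bounded sets. The operator~$\PPPP$ preserves this class, and
\begin{equation}\label{grad}
(\nabla\PPPP f(u),h)=\int_K\bigl(\nabla f(S(u,\eta)),L(u,\eta)h\bigr)\,\ell(\dd\eta).
\end{equation}
Set $[f]=\sup_X\|\nabla f\|$ and $\osc f=\sup_Xf-\inf_Xf$. Then $[\PPPP f]\le C[f]$ and $\osc\PPPP f\le\osc f$. Since~$X$ is convex, $f$ is $[f]$-Lipschitz on~$X$.

\smallskip
{\it Step 1: Doeblin--Fortet inequality.} We claim that, for some $C_1>0$,
\begin{equation}\label{DF}
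[\PPPP f]\le\tfrac12[f]+C_1\osc f .
\end{equation}
If not, there are functions~$f_n$ with $[f_n]=1$ and $[\PPPP f_n]>\frac12+n\osc f_n$. In particular, $\osc f_n\to0$, and there are points $u_n\in X$ and unit vectors~$h_n$ such that $(\nabla\PPPP f_n(u_n),h_n)>\frac12$. Put $z_n(\eta)=\nabla f_n(S(u_n,\eta))$. Along a subsequence,
$$
u_n\to u,\qquad h_n\rightharpoonup h\ \text{ in }H,\qquad z_n\rightharpoonup z\ \text{ in }L^2(K,\ell;H),
$$
where $\|h\|\le1$ and $\|z(\eta)\|\le1$ for $\ell$-a.e.~$\eta$.

Fix $j\le N$ and write $\eta=s\varphi_j+\eta'$ with $\eta'\perp\varphi_j$, so that $\ell=\rho(s)\dd s\otimes\ell'(\dd\eta')$. The functions
$$
a_n(\eta):=\bigl(z_n(\eta),M(u_n,\eta)\varphi_j\bigr)=\p_sf_n\bigl(S(u_n,s\varphi_j+\eta')\bigr)
$$
are uniformly bounded on~$K$. For fixed~$\eta'$, the condition $\eta\in K$ defines an interval of values of~$s$, and the integral of~$a_n$ over any subinterval is at most $\osc f_n$ in absolute value. Hence $\int a_n\psi\,\dd s\to0$ for every step function~$\psi$ on this interval and, by density, for every integrable~$\psi$. Take $\psi=\rho\,\mathbf 1_\Gamma$, where $\Gamma\subset K$ is a Borel set, and integrate in~$\eta'$. By dominated convergence, $\int_\Gamma a_n\dd\ell\to0$. On the other hand, $M(u_n,\cdot)\varphi_j\to M(u,\cdot)\varphi_j$ strongly in $L^2(K,\ell;H)$, so the same limit equals $\int_\Gamma(z,M(u,\cdot)\varphi_j)\,\dd\ell$.

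Thus, for $\ell$-a.e.~$\eta$, the vector~$z(\eta)$ is orthogonal to $M(u,\eta)\varphi_j$ for all $j\le N$, and~(C) gives $\|L(u,\eta)^*z(\eta)\|\le\frac14$. Since~$L$ is continuous and $L(u,\eta)$ is compact, $L(u_n,\eta)h_n\to L(u,\eta)h$ for every $\eta\in K$, and hence strongly in $L^2(K,\ell;H)$. Passing to the limit in~\eqref{grad}, we obtain the contradiction
$$
\tfrac12\le\int_K\bigl(z(\eta),L(u,\eta)h\bigr)\,\ell(\dd\eta)\le\tfrac14 .
$$

{\it Step 2: Contraction.} Let $\delta=1/(16C_1)$. By~(D), there are $m\ge1$ and $\e>0$ such that every trajectory starting in~$X$ satisfies $\|u_m\|\le\delta/2$ on the event $\{\|\eta_k\|\le\e\text{ for }k\le m\}$. By~(N), this event has probability $p>0$. Comparing two trajectories driven by the same noise, and then iterating~\eqref{DF}, we get
$$
\osc\PPPP^mf\le(1-p)\osc f+p\delta[f],\qquad
[\PPPP^mf]\le\tfrac12[f]+2C_1\osc f .
$$
With $\beta=p/(4C_1)$, these inequalities give
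$$
\osc\PPPP^mf+\beta[\PPPP^mf]\le\bigl(1-\tfrac p2\bigr)\osc f+\tfrac34\beta[f].
$$
So~$\PPPP^m$ is a strict contraction for the seminorm $\osc f+\beta[f]$. This seminorm is at most $(\diam X+\beta)[f]$, whence $\osc\PPPP^kf\le Ce^{-\gamma k}[f]$.

\smallskip
{\it Step 3: Conclusion.} A Lipschitz function~$f$ on~$X$ is a uniform limit of $C^1$ functions whose gradients are bounded by~$\Lip(f)$: extend~$f$ to~$H$ with the same Lipschitz constant, compose it with a finite-rank orthogonal projection, and mollify. Therefore $\osc\PPPP^kf\le Ce^{-\gamma k}\Lip(f)$. A stationary measure~$\mu$ exists because~$X$ is compact and~$\PPPP$ preserves continuity. Since $(f,\mu)=(\PPPP^kf,\mu)$, we obtain~\eqref{mix}, which also implies uniqueness.
\end{proof}

\section{The Navier--Stokes system with boundary data}\label{s2}

This section collects standard estimates. As usual, the a priori bounds are justified, and solutions are obtained from them, by Galerkin approximation; see~\cite[Chapter~III]{Tem79}.

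\subsection{The resolving operator and its derivative}\label{s2.1}
Fix a non-empty open set $\Sigma_0\subset(0,1)\times\p D$. Let~$E$ be the space of vector functions
$$
\eta\in L^2(J,H^{5/2}(\p D))\cap H^1(J,H^{1/2}(\p D))
$$
that are supported in~$\overline\Sigma_0$, vanish at $t=0$ and $t=1$, and have zero flux through each component of~$\p D$ at all times. We endow~$E$ with any Hilbert norm equivalent to the natural one. For $a,b\in L^4(D,\R^2)$, define $B(a,b)\in V^*$ by
$$
\langle B(a,b),v\rangle=-\int_Da_jb_i\,\p_jv_i\,\dd x .
$$
For $a,b\in H_\sigma^1$, this is the usual term $\langle a,\nabla\rangle b$. The map~$B$ is bounded from $L^4(Q)\times L^4(Q)$ to $L^2(J,V^*)$, and by Sobolev's embeddings,
\begin{equation}\label{B2}
\|B(a,b)\|+\|B(b,a)\|\le C\|a\|_2\|b\|_1,\qquad a\in H^2_\sigma,\ b\in H^1_\sigma .
\end{equation}
The next lemma is proved in Section~\ref{s4.1}.

\begin{lemma}[Hopf]\label{l-hopf}
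For any $R>0$ there is a bounded linear operator $\Lambda:E\to L^2(J,H_\sigma^3)\cap H^1(J,H^1_\sigma)$ such that $\zeta=\Lambda\eta$ equals~$\eta$ on $J\times\p D$, vanishes at $t=0$ and $t=1$, and for $\|\eta\|_E\le R$ satisfies
\begin{equation}\label{hopf}
|\langle B(v,\zeta(t)),v\rangle|\le\tfrac\nu4\|\nabla v\|^2,\qquad v\in V,\ t\in J .
\end{equation}
\end{lemma}

A solution of~\eqref{NS}, \eqref{BC} on~$J$ is a function $u=\Lambda\eta+v$ such that $v\in W$, $v(0)=u_0$, and $\p_tu-\nu\Delta u+B(u,u)=0$ in $L^2(J,V^*)$. This notion does not depend on the choice of~$\Lambda$. For $u\in L^4(Q)$, the linearised operator is
$$
\LL_uw=\p_tw-\nu\Delta w+B(u,w)+B(w,u).
$$

\begin{lemma}\label{l-lin}
For $u\in L^4(Q)$, $h\in H$, and $g\in L^2(J,V^*)$, the problem
\begin{equation}\label{lin}
\LL_uw=g,\qquad w(0)=h
\end{equation}
has a unique solution $w\in W$. The operator $(h,g)\mapsto w$ is a norm-continuous function of $u\in L^4(Q)$, bounded on bounded sets. If $u\in B_\XX(r)$, then
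\begin{equation}\label{lin1}
\|w\|_\XX\le C(r)\bigl(\|h\|_1+\|g\|_{L^2(Q)}\bigr),\quad
\|w(1)\|_1\le C(r)\bigl(\|h\|+\|g\|_{L^2(Q)}\bigr),
\end{equation}
where $h\in V$ in the first inequality.
\end{lemma}

We define $L_u:H\to H$ and $M_u:E\to H$ as follows: $L_uh$ is the value~$w(1)$ for the data $(h,0)$, and $M_u\xi$ is the value~$w(1)$ for the data $(0,-\LL_u\Lambda\xi)$. By the lemma, both operators are norm-continuous in $u\in L^4(Q)$, and~$L_u$ is compact for $u\in\XX$.

\begin{proposition}\label{p-NS}
For $u_0\in H$ and $\eta\in E$, problem~\eqref{NS}, \eqref{BC} has a unique solution $u=\SSS(u_0,\eta)$ on~$J$. The map $S(u_0,\eta)=u(1)$ is $C^1$ from $H\times E$ to~$H$, its partial derivatives are~$L_u$ and~$M_u$, and they are bounded on bounded sets. Moreover, for $\eta,\eta'\in B_E(R)$ the following hold, with constants depending on~$R$.
\begin{itemize}
\item[\bf(a)] $\|S(u_0,\eta)\|\le\kappa\|u_0\|+C_0\|\eta\|_E$, where $\kappa\in(0,1)$.
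\item[\bf(b)] If $u_0\in B_H(r)$, then $S(u_0,\eta)\in B_V(C(r))$.
\item[\bf(c)] If $u_0\in B_V(r)$, then $\|u\|_\XX+\|tu\|_{L^\infty(J,W^{1,3})}\le C(r)$.
\item[\bf(d)] If $u_0,u_0'\in B_V(r)$, then
\begin{align*}
\|\SSS(u_0,\eta)-\SSS(u_0',\eta')\|_\XX&\le C(r)\bigl(\|u_0-u_0'\|_1+\|\eta-\eta'\|_E\bigr),\\
\|S(u_0,\eta)-S(u_0',\eta)\|_1&\le C(r)\|u_0-u_0'\|.
\end{align*}
\end{itemize}
\end{proposition}

\subsection{Proofs of the estimates}
We use Gronwall's inequality in the following form. If $y,a,b\ge0$ and $y'\le ay+b$ on~$J$, then $y(t)\le e^{\|a\|_{L^1}}(y(s)+\|b\|_{L^1})$ for $s\le t$. Averaging in~$s$ gives
\begin{equation}\label{gron}
y(1)\le e^{\|a\|_{L^1}}\bigl(\|y\|_{L^1}+\|b\|_{L^1}\bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l-lin}]
By Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|\,\|w\|_1$,
\begin{equation}\label{coer}
|\langle B(u,w)+B(w,u),w\rangle|\le\tfrac\nu2\|\nabla w\|^2+C\|u\|_{L^4}^4\|w\|^2 .
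\end{equation}
The energy estimate now shows that $w\mapsto(w(0),\LL_uw)$ is an isomorphism of~$W$ onto $H\times L^2(J,V^*)$, with a bound for the inverse depending only on $\|u\|_{L^4(Q)}$. This isomorphism is norm-continuous in~$u$, and hence so is its inverse. If $u\in\XX$, we multiply the equation by~$Aw$ and use~\eqref{B2} to get
$$
\p_t\|\nabla w\|^2+\nu\|Aw\|^2\le C\|u\|_2^2\|\nabla w\|^2+C\|g\|^2 .
$$
Gronwall's inequality and the equation give the first bound in~\eqref{lin1}, and~\eqref{gron} gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-NS}]
Let $\|\eta\|_E\le R$, where~$R$ is arbitrary, and let $\zeta=\Lambda\eta$. The function $v=u-\zeta$ has to satisfy
$$
\p_tv+\nu Av+B(v+\zeta,v)+B(v,\zeta)=f:=\nu\Delta\zeta-\p_t\zeta-B(\zeta,\zeta),
$$
where $\|f\|_{L^2(Q)}\le C\|\eta\|_E$. Multiplying by~$v$ and using~\eqref{hopf}, we get
$$
\p_t\|v\|^2+\nu\|\nabla v\|^2\le C\|f\|^2 .
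$$
This yields existence and a bound for~$v$ in~$W$. It also yields~(a), by Poincar\'e's inequality and the relations $v(0)=u_0$, $v(1)=u(1)$. Multiplying by~$Av$ and using~\eqref{B2} and Ladyzhenskaya's inequality, we get
$$
\p_t\|\nabla v\|^2+\nu\|Av\|^2\le C\bigl(\|v\|^2\|\nabla v\|^2+\|\zeta\|_2^2\bigr)\|\nabla v\|^2+C\|f\|^2 .
$$
The integral over~$J$ of the expression in brackets is bounded in terms of~$\|u_0\|$ and~$R$. This gives~(b), by~\eqref{gron}, and the bound for~$\|u\|_\XX$ in~(c).

Two solutions $u$ and~$u'$ satisfy $\LL_{(u+u')/2}(u-u')=0$. Applying Lemma~\ref{l-lin} to $w=u-u'-\Lambda(\eta-\eta')$, we obtain uniqueness and~(d). Next, the map
$$
(v,u_0,\eta)\mapsto\bigl(v(0)-u_0,\ \p_tu-\nu\Delta u+B(u,u)\bigr),\qquad u=v+\Lambda\eta,
$$
is a continuous quadratic polynomial from $W\times H\times E$ to $H\times L^2(J,V^*)$. Its derivative in~$v$ is invertible by Lemma~\ref{l-lin}. The implicit function theorem gives the assertions about the derivatives of~$S$.

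It remains to prove the $W^{1,3}$ bound. The function $y=tv$ solves
$$
\p_ty+\nu Ay=\Pi g,\quad y(0)=0,\qquad g=v+t\bigl(\nu\Delta\zeta-\p_t\zeta-\langle u,\nabla\rangle u\bigr).
$$
A product of two functions in $H^1(D)$ belongs to $W^{1,3/2}\subset H^{1/3}$. Hence $\|\langle u,\nabla\rangle u\|_{1/3}\le C\|u\|_1\|u\|_2$, and~$g$ is bounded in $L^2(J,H^{1/3})$. We recall that~$\Pi$ is bounded in~$H^s$ for $0\le s\le1$, that the domain of~$A^{1/6}$ is $H\cap H^{1/3}$, and that the domain of~$A^{2/3}$ is embedded in~$H^{4/3}$; see~\cite[Chapter~I]{Tem79} and~\cite{FM70}. Multiplying the equation by $A^{4/3}y$, we find
$$
\p_t\|A^{2/3}y\|^2\le C\|A^{1/6}\Pi g\|^2\le C\|g\|_{1/3}^2 .
$$
Since $H^{4/3}\subset W^{1,3}$ and~$\zeta$ is bounded in $C(J,H^2)$, this completes the proof of~(c).
\end{proof}

\section{Mixing under a boundary noise}\label{s3}

\subsection{Main result}
Let~$E$ be the space defined in Section~\ref{s2.1}, and let~$\{\varphi_j\}$ be an orthonormal basis in~$E$.

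\smallskip\noindent
{\bf Hypothesis on the noise.} {\sl The process~$\eta$ has the form~\eqref{noise}, where $\BBBB:=\sum_jb_j^2<\infty$ and the~$\xi_{jk}$ are independent random variables with values in $[-1,1]$. Their laws are $\DD(\xi_{jk})=p_j(r)\,\dd r$ with $p_j\in L^1(\R)$, and the support of each law contains the origin.}

\smallskip
For $u_0\in V$, iteration of Proposition~\ref{p-NS} defines a global solution, with $u(k)\in V$ and $\uuu_k=\SSS(u(k-1),\eta_k)\in\XX$ for all $k\ge1$.

\begin{theorem}\label{t-main}
For any $\nu,\BBBB_0>0$ there is an integer~$N$, not depending on~$\{b_j\}$ or~$\{p_j\}$, with the following property. If
$$
\BBBB\le\BBBB_0,\qquad b_j\ne0\quad\text{for }j=1,\dots,N,
$$
then there are a probability measure~$\mmu$ on~$\XX$ and numbers $C,\gamma>0$ such that, for any $V$-valued random variable~$u_0$ independent of~$\eta$,
\begin{align}
\|\DD(\uuu_k)-\mmu\|_L^*&\le Ce^{-\gamma k}\bigl(1+\E\|u_0\|\bigr),\quad k\ge1,\label{main1}\\
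\|\DD(u(t))-\mu(\bar t)\|_L^*&\le Ce^{-\gamma t}\bigl(1+\E\|u_0\|\bigr),\quad t\ge0.\label{main2}
\end{align}
Here $\bar t$ is the fractional part of~$t$, and~$\mu(s)$ is the image of~$\mmu$ under evaluation at time~$s$. The distances are taken over~$\XX$ in~\eqref{main1} and over~$H^1_\sigma$ in~\eqref{main2}.
\end{theorem}

In Theorem~3.1 of~\cite{Shi21}, the set~$\overline\Sigma_0$ is a compact subset of the product of~$(0,1)$ and the outer boundary, and~$E$ is then the space denoted there by~$G(\Sigma_0)$. The densities there are $C^1$-smooth with $p_j(0)\ne0$, so our hypothesis holds. For deterministic~$u_0$, inequality~\eqref{main1} gives the bound $Ce^{-\gamma k/2}$ for $k\ge2\gamma^{-1}\log(1+\|u_0\|_1)$. Together with~\eqref{main2}, this is the conclusion of that theorem.

The localisation of the noise enters only through the following result, which is proved in Section~\ref{s3.3}.

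\begin{proposition}\label{p-ker}
Let $u\in\XX$ and $tu\in L^\infty(J,W^{1,3})$. If $z_1\in H$ and $M_u^*z_1=0$, then $L_u^*z_1=0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{t-main}}
{\it Step 1: Invariant set.} Let $R=\BBBB_0^{1/2}$ and $K=B_E(R)$, so that $\eta_k\in K$. With the constants of Proposition~\ref{p-NS}(a) and~(b), set
$$
r=\frac{2C_0R}{1-\kappa},\qquad X=B_H(r)\cap B_V(C(r)).
$$
The set~$X$ is convex and compact in~$H$. By (a) and~(b), $S(B_H(r)\times K)\subset X$, Hypothesis~(D) holds, and every solution satisfies
\begin{equation}\label{absorb}
\|u(k)\|\le\kappa^k\|u_0\|+r/2 .
\end{equation}

{\it Step 2: Choice of~$N$.} By Proposition~\ref{p-NS}(c), there is $\rho>0$ such that $\SSS(X\times K)$ is contained in the set
$$
\UU=\bigl\{u\in\XX:\|u\|_\XX+\|tu\|_{L^\infty(J,W^{1,3})}\le\rho\bigr\}.
$$
This set is compact in~$L^4(Q)$. Indeed, it is bounded in~$H^1(Q)$, which is compactly embedded in~$L^4(Q)$ because~$Q$ is three-dimensional, and it is closed by weak lower semicontinuity of the norms. We claim that there is~$N$ such that
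\begin{equation}\label{N}
\|L_u^*z\|\le\tfrac14\|z\|\quad\text{whenever $u\in\UU$ and $z\perp M_u\varphi_j$ for all $j\le N$}.
\end{equation}
Otherwise there are $u_n\in\UU$ and unit vectors $z_n\in H$ such that $z_n\perp M_{u_n}\varphi_j$ for $j\le n$ and $\|L_{u_n}^*z_n\|>\frac14$. Along a subsequence, $u_n\to u\in\UU$ in~$L^4(Q)$ and $z_n\rightharpoonup z$. Then $z\perp M_u\varphi_j$ for all~$j$, and Proposition~\ref{p-ker} gives $L_u^*z=0$. But $L_{u_n}\to L_u$ in norm and~$L_u$ is compact, so $L_{u_n}^*z_n\to L_u^*z=0$ strongly. This contradiction proves~\eqref{N}, and hence~(C). The numbers~$b_j$ and the densities~$p_j$ played no role in the choice of~$N$.

\smallskip
{\it Step 3: Conclusion.} Suppose that $b_j\ne0$ for $j\le N$. The second part of~(N) is then clear. For the first, note that the event $\{|\xi_{jk}|\le\e\text{ for }j\le n\}$ has positive probability, and that $\|\eta_k\|_E^2\le\e^2\BBBB+\sum_{j>n}b_j^2$ on it. Theorem~\ref{t-abs} therefore gives a stationary measure~$\mu$ on~$X$ satisfying~\eqref{mix}. Let~$\mmu$ be the image of $\mu\otimes\ell$ under~$\SSS$. (The topologies of~$H$ and~$V$ define the same Borel subsets of~$X$.)

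Given $F:\XX\to\R$ with $\|F\|_L\le1$, set
$$
f(v)=\iint F\bigl(\SSS(S(v,\eta),\eta')\bigr)\,\ell(\dd\eta)\,\ell(\dd\eta'),\qquad v\in X .
$$
By Proposition~\ref{p-NS}(d), $f$ is Lipschitz in the norm of~$H$, with a constant independent of~$F$. By stationarity, $(f,\mu)=(F,\mmu)$.

Let~$u_0$ be deterministic, and let $k_0\ge0$ be the least integer with $\kappa^{k_0}\|u_0\|\le r/2$. Then $\kappa^{-k_0}\le C(1+\|u_0\|)$, and $u(k_0+1)\in X$ by~\eqref{absorb}. For $k\ge k_0+3$, the Markov property gives $\E F(\uuu_k)=\E(\PPPP^{k-k_0-3}f)(u(k_0+1))$, so that~\eqref{mix} implies
$$
|\E F(\uuu_k)-(F,\mmu)|\le Ce^{-\gamma(k-k_0)} .
$$
This also holds for $1\le k<k_0+3$, after increasing~$C$, since the left-hand side is at most~$2$. Decreasing~$\gamma$ so that $e^\gamma\le\kappa^{-1}$, we obtain~\eqref{main1} for deterministic~$u_0$. The general case follows by conditioning on~$u_0$. Finally, $u(t)=\uuu_k(\bar t)$ with $k=t-\bar t+1$, and the evaluation maps $\XX\to H^1_\sigma$ are uniformly bounded. Hence~\eqref{main1} implies~\eqref{main2}. \qed

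\subsection{Proof of Proposition~\ref{p-ker}}\label{s3.3}
{\it Step 1: Adjoint state.} Since $u\in C(J,L^4)$, the bilinear form
$$
a(t;w,z)=\nu(\nabla w,\nabla z)+\langle B(u,w)+B(w,u),z\rangle
$$
is bounded on $V\times V$ uniformly in~$t$, and by~\eqref{coer} it is coercive up to a multiple of~$\|w\|^2$. The backward problem
\begin{equation}\label{adj}
\langle\p_tz,w\rangle=a(t;w,z)\quad\text{for all }w\in V,\qquad z(1)=z_1,
\end{equation}
therefore has a unique solution $z\in W$, and
\begin{equation}\label{dual}
(w(1),z_1)=(w(0),z(0))+\int_J\langle\LL_uw,z\rangle\,\dd t,\qquad w\in W .
\end{equation}
In particular, $L_u^*z_1=z(0)$ and $(M_u\xi,z_1)=-\int_J\langle\LL_u\Lambda\xi,z\rangle\,\dd t$. Let $\phi\in\XX$ vanish at $t=0$ and $t=1$ and have boundary values $\xi\in E$. Applying~\eqref{dual} to $w=\phi-\Lambda\xi$, we see that
\begin{equation}\label{orth}
\int_J\langle\LL_u\phi,z\rangle\,\dd t=-(M_u\xi,z_1)=0 .
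\end{equation}

{\it Step 2: Extension by zero.} Choose an open interval~$I$ with $\overline I\subset(0,1)$ and an open disc~$O$ centred on~$\p D$ such that $I\times(O\cap\p D)\subset\Sigma_0$. Let $\OO=D\cup O$. Extend~$z$ by zero to a divergence-free field in $L^2(I,H^1(\R^2))$, and extend~$u$ in any way to a function in $L^\infty(I,W^{1,3}(\R^2))\subset L^\infty$.

For $\psi\in C_0^\infty(I\times\OO)$, the boundary values of $\phi=\nabla^\bot\psi$ are smooth, are supported in~$\Sigma_0$, and have zero flux through every component of~$\p D$. So they belong to~$E$, and~\eqref{orth} reads
$$
\int_{I\times\OO}\bigl(\p_t\phi\cdot z+\nu\nabla\phi:\nabla z-\phi\cdot F\bigr)\,\dd x\,\dd t=0,
\qquad F_i=u_j(\p_jz_i+\p_iz_j).
$$
Thus $\omega=\curl z$ satisfies, in the sense of distributions on $I\times\OO$,
\begin{equation}\label{vort}
\p_t\omega+\nu\Delta\omega=-\curl F,\qquad \Delta z=\nabla^\bot\omega .
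\end{equation}

{\it Step 3: Regularity and uniqueness.} We use interior regularity for the heat and Laplace operators, which follows from a cutoff and the Fourier transform. Since $\omega,F\in L^2$, the first equation in~\eqref{vort} gives $\nabla\omega\in L^2_{\rm loc}$, and the second then gives $\nabla^2z\in L^2_{\rm loc}$. We may now differentiate~$F$. Since $\curl\nabla z_j=0$,
$$
|\curl F-\langle u,\nabla\rangle\omega|\le C|\nabla u|\,|\nabla z| .
$$
As $\nabla u\in L^\infty_tL^3_x$ and, locally, $\nabla z\in L^2_tL^6_x$, it follows that $\curl F\in L^2_{\rm loc}$. Hence $\p_t\omega,\nabla^2\omega\in L^2_{\rm loc}$, and the hypotheses of Proposition~\ref{p-UC} below hold with $a=C|\nabla u|$. Since $z=0$ on $I\times(O\setminus\overline D)$, we conclude that $z(t)=0$ for $t\in I$. Solving~\eqref{adj} backwards from such a time, we get $L_u^*z_1=z(0)=0$. \qed

\section{Appendix}

\subsection{Hopf's extension}\label{s4.1}
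\begin{proof}[Proof of Lemma~\ref{l-hopf}]
We follow the classical construction; cf.~\cite[Section~II.1]{Tem79}. The condition $\nabla^\bot\Psi=\eta(t)$ on~$\p D$ prescribes the normal and tangential derivatives of~$\Psi$. Since the fluxes vanish, the tangential derivative has a unique primitive with zero mean on each component of~$\p D$. Let~$\Psi(t)$ be the biharmonic function with the resulting boundary data. By elliptic regularity~\cite[Chapter~2]{LM72}, the linear map $\eta(t)\mapsto\Psi(t)$ is bounded from $H^{s-1/2}(\p D)$ to $H^{s+1}(D)$ for $s=1$ and $s=3$. So $\eta\mapsto\Psi$ is bounded from~$E$ to
$$
L^2(J,H^4)\cap H^1(J,H^2)\subset C(J,H^3)\subset C(J,C^1(\overline D)).
$$
Let $d=\dist(x,\p D)$, and let~$\vartheta$ be a smooth function equal to~$0$ on $(-\infty,0]$ and to~$1$ on $[1,\infty)$, with $0\le\vartheta'\le2$. For small $\e>0$, the function $\theta=\vartheta(\frac\e2\log\frac\e d)$ is smooth, equals~$1$ near~$\p D$, and satisfies $\theta\le\e/d$ and $|\nabla\theta|\le\e/d$. Set $\Lambda\eta=\zeta=\nabla^\bot(\theta\Psi)$. For $\|\eta\|_E\le R$ we have $|\zeta|\le CR\e/d$, and Hardy's inequality gives
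$$
|\langle B(v,\zeta),v\rangle|\le CR\e\,\|v/d\|\,\|\nabla v\|\le C'R\e\,\|\nabla v\|^2 .
$$
This is~\eqref{hopf} if~$\e$ is small enough. The other properties are clear.
\end{proof}

\subsection{Unique continuation}

\begin{proposition}\label{p-UC}
Let~$I$ be an open interval, let $\OO\subset\R^2$ be a connected open set, and let $a\in L^\infty(I,L^3(\OO))$ be non-negative. Suppose that~$z$ and $\omega=\curl z$ belong to $L^2_{\rm loc}(I\times\OO)$, together with their $x$-derivatives up to order two and~$\p_t\omega$, and that
\begin{equation}\label{ineq}
|\Delta z|\le C|\nabla\omega|,\qquad |\p_t\omega+\nu\Delta\omega|\le C|\nabla\omega|+a|\nabla z| .
\end{equation}
If $z=0$ on $I\times U$ for a non-empty open set $U\subset\OO$, then $z\equiv0$.
\end{proposition}

The proof uses one scalar Carleman estimate of classical type. From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R\times\R^2)$, and~$\nabla$ acts in~$x$.

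\begin{lemma}\label{l-carl}
Let $\sigma,\lambda\ge0$, $P=\sigma\p_t+\Delta$, and $\Phi=|x|^{-2}-\lambda t^2$. There are $C,\tau_0>0$ such that
\begin{equation}\label{carl}
\tau^{1/2}\|e^{\tau\Phi}\nabla w\|+\tau^{-1/6}\|e^{\tau\Phi}\nabla w\|_{L^2(\R,L^6)}\le C\|e^{\tau\Phi}Pw\|
\end{equation}
for all $\tau\ge\tau_0$ and all $w\in L^2(\R,H^2)$ that are supported in $\{|t|\le1,\ 1\le|x|\le1.1\}$ and satisfy $\sigma\p_tw\in L^2$.
\end{lemma}

\begin{proof}
Put $g=|x|^{-2}$, $v=e^{\tau\Phi}w$, and $Y=\|e^{\tau\Phi}Pw\|$. Then
$$
e^{\tau\Phi}Pw=P_1v+P_2v+\tau(6-\sigma\p_t\Phi)v,
$$
where
$$
P_1v=\Delta v+\tau^2|\nabla g|^2v,\qquad
P_2v=\sigma\p_tv-2\tau\nabla g\cdot\nabla v-\tau(\Delta g+6)v .
$$
Let~$g''$ be the Hessian of~$g$. Integrating by parts, first for smooth~$v$ and then by approximation, we find that $(P_1v,\sigma\p_tv)=0$ and
$$
2(P_1v,P_2v)=\int\Bigl(\tau(4g''+12)\nabla v\cdot\nabla v+\tau^3v^2(4g''-12)\nabla g\cdot\nabla g-\tau v^2\Delta^2g\Bigr)\dd x\,\dd t .
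$$
The eigenvalues of~$g''$ are $6|x|^{-4}$, with eigenvector~$\nabla g$, and $-2|x|^{-4}$. For $1\le|x|\le1.1$ we have $12-8|x|^{-4}\ge4$, $24|x|^{-4}-12\ge4$, and $|\nabla g|\ge1$. Therefore
$$
\|P_1v\|^2+\tau\|\nabla v\|^2+\tau^3\|v\|^2\le\|P_1v+P_2v\|^2+C\tau\|v\|^2\le2Y^2+C\tau^2\|v\|^2,
$$
and the last term is absorbed for large~$\tau$. It follows also that
$$
\|\nabla^2v\|=\|\Delta v\|\le\|P_1v\|+C\tau^2\|v\|\le C\tau^{1/2}Y .
$$
Hence $q=e^{\tau\Phi}\nabla w=\nabla v-\tau v\nabla g$ satisfies $\|q\|\le C\tau^{-1/2}Y$ and $\|\nabla q\|\le C\tau^{1/2}Y$. The Gagliardo--Nirenberg inequality in~$x$ and H\"older's inequality in~$t$ give $\|q\|_{L^2(\R,L^6)}\le C\|q\|^{1/3}\|\nabla q\|^{2/3}\le C\tau^{1/6}Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-UC}]
{\it Step 1: Enlarging a disc.} Let~$O_r$ be the open disc of radius~$r$ about a fixed point. We claim that, if $\overline O_{1.1r}\subset\OO$ and $z=0$ on $I\times O_r$, then $z=0$ on $I\times O_{1.05r}$. Translations and dilations in~$x$ change only $C$, $\nu$, and~$a$ in~\eqref{ineq}, so we may assume that the centre is the origin and $r=1$.

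Fix a time in~$I$ and translate it to $t=0$. Choose $\delta\le\frac12$ with $[-2\delta,2\delta]\subset I$, and a cutoff $\chi\in C_0^\infty((-2\delta,2\delta)\times O_{1.1})$ equal to~$1$ on $[-\delta,\delta]\times O_{1.05}$. Set $\lambda=\delta^{-2}$ and $c=1.05^{-2}$. The functions $Z=\chi z$ and $\Omega=\chi\omega$ vanish for $|x|<1$ and satisfy
$$
|\Delta Z|\le C|\nabla\Omega|+\varrho,\qquad
|\p_t\Omega+\nu\Delta\Omega|\le C|\nabla\Omega|+a|\nabla Z|+\varrho,
$$
where $\varrho\in L^2$ collects the terms containing derivatives of~$\chi$. These terms vanish unless $|x|\ge1.05$, or $|x|\ge1$ and $|t|\ge\delta$. In both cases $\Phi\le c$, so $\|e^{\tau\Phi}\varrho\|\le Ce^{c\tau}$.

Let $y=\|e^{\tau\Phi}\nabla\Omega\|+e^{c\tau}$. Applying~\eqref{carl} with $\sigma=0$ to the components of~$Z$, we get
$$
\|e^{\tau\Phi}\nabla Z\|\le Cy,\qquad
\|e^{\tau\Phi}a\nabla Z\|\le\|a\|_{L^\infty(I,L^3)}\|e^{\tau\Phi}\nabla Z\|_{L^2(\R,L^6)}\le C\tau^{1/6}y .
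$$
Applying~\eqref{carl} with $\sigma=\nu^{-1}$ to~$\Omega$, we then get $y\le e^{c\tau}+C\tau^{-1/3}y$. Thus $y\le2e^{c\tau}$ for large~$\tau$, and $\|e^{\tau(\Phi-c)}\nabla Z\|$ stays bounded as $\tau\to\infty$. Consequently, $\nabla Z=0$ on the open set $\{\Phi>c\}$, which contains $\{0\}\times\{1\le|x|<1.05\}$. As the fixed time was arbitrary, $\nabla z=0$ on $I\times O_{1.05}$. Since $z=0$ on $I\times O_1$, the claim follows.

\smallskip
{\it Step 2: Connectedness.} Let $U\subset\OO$ be the largest open set such that $z=0$ on $I\times U$. If $U\ne\OO$, then~$U$ has a boundary point $x_0\in\OO$. Take $x_1\in U$ close to~$x_0$ and set $r=\dist(x_1,\R^2\setminus U)\le|x_1-x_0|$. Step~1 applies to the disc of radius~$r$ about~$x_1$ and shows that~$U$ contains the disc of radius $1.05r$. This contradicts the definition of~$r$.
\end{proof}

\end{document}
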